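\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}}
\def\PP{\mathbb P}
\def\Cstar{\C^{\times}}
\def\pchi{{}_{p}\chi}
\let\phi\varphi
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Classifying weighted projective spaces directly]
{A direct approach to the classification of weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Replacing two weights by their greatest common divisor and least common
  multiple does not change the homotopy type of a weighted projective space.
  We prove this with an explicit map, and so obtain the homotopy
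  classification of Bahri, Franz, Notbohm and Ray without localizing any
  space. We also give short, independent proofs of their classification up to
  homeomorphism and of the rigidity of the Mislin genus.
\end{abstract}

\maketitle

\section{Introduction}

The integral cohomology ring of a weighted projective space has been known
since the work of Kawasaki~\cite{Kawasaki}. Bahri, Franz, Notbohm and
Ray~\cite{BFNR} showed that it is a complete homotopy invariant of these
spaces. They construct an equivalence at each prime, and then appeal to the
rigidity of the Mislin genus, which occupies the larger part of their proof.
Our main purpose is to show that the equivalences can simply be written down.
We also simplify the proofs of the other two theorems of~\cite{BFNR}. We begin
by fixing notation and stating all three.

Let $\chi=(\chi_0,\dots,\chi_n)$ be a vector of positive integers, called
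\emph{weights}, and let $\Cstar$ act on $\C^{n+1}$ by
$t\cdot z=(t^{\chi_0}z_0,\dots,t^{\chi_n}z_n)$. The associated \emph{weighted
projective space} is the projective variety
\[
  \PP(\chi)=\bigl(\C^{n+1}\setminus\{0\}\bigr)/\Cstar=S^{2n+1}/S^1 .
\]
It is a point if $n=0$, so we assume $n\ge1$. When a prime divides all weights,
or all but one, it can be cancelled from those it divides without changing the
variety \cite[\S5]{Fletcher}. Nothing is therefore lost by taking $\chi$ to be
\emph{normalized}, which means that every prime is coprime to at least two of
the weights.

\begin{theorem}[{\cite[Thm.~1.1]{BFNR}}]\label{thm:homeo}
  For normalized $\chi$ and $\chi'$, each of the following conditions implies
  the others:
  \begin{enumerate}
  \item $\chi'$ is a permutation of $\chi$;
  \item the varieties $\PP(\chi)$ and $\PP(\chi')$ are isomorphic;
  \item the spaces $\PP(\chi)$ and $\PP(\chi')$ are homeomorphic.
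  \end{enumerate}
\end{theorem}

The equivalence of (1) and (2) goes back to Al~Amrani~\cite{AlAmrani}.

Replacing each weight by the largest power of a prime $p$ that divides it gives
the \emph{$p$-content} $\pchi$. A \emph{divisor chain} is a weight vector with
$\chi_0\mid\chi_1\mid\dots\mid\chi_n$. For any $\chi$ there is exactly one
divisor chain $\chi^*$ whose $p$-content is a permutation of $\pchi$ for
every~$p$.

\begin{theorem}[{\cite[Thm.~1.2]{BFNR}}]\label{thm:homotopy}
  Let $\chi$ and $\chi'$ be normalized. Then $\PP(\chi)$ is homotopy equivalent
  to $\PP(\chi')$ precisely when $\chi^*=(\chi')^*$, that is, when
  ${}_p\chi'$ is a permutation of $\pchi$ for every prime $p$.
\end{theorem}

For instance, our equivalence $\PP(2,3,1)\to\PP(1,6,1)$ is given on unit
vectors by
\[
  [x:y:z]\longmapsto[\,x^2\bar y:x^3+y^2:z\,].
\]
A formula of the same kind replaces any two weights by their gcd and lcm, and
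$\binom{n+1}{2}$ such steps lead from $\chi$ to $\chi^*$. To see that a step is
a homotopy equivalence, it is enough to evaluate it on one coordinate line.

The underlying map of $\C^2$ is not new. For coprime weights it is Petrie's
equivariant map of degree one between representations of the circle; see
\cite{Petrie} and \cite{MeyerhoffPetrie}. The exchange of two weights for their
gcd and lcm also has a counterpart in the Bredon cohomology of representation
spheres, \emph{cf.}~\cite{BasuDey}. What we add is that Petrie's map, extended
by the identity, induces homotopy equivalences of weighted projective spaces,
and that these suffice for the classification.

The \emph{Mislin genus} of $\PP(\chi)$ consists of the homotopy types of those
simply connected CW~complexes $Y$ of finite type whose localizations satisfy
$Y_{(p)}\simeq\PP(\chi)_{(p)}$ for every prime~$p$.

\begin{theorem}[{\cite[Thm.~1.3]{BFNR}}]\label{thm:genus}
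  Every space in the Mislin genus of $\PP(\chi)$ is homotopy equivalent to
  $\PP(\chi)$.
\end{theorem}

The case of $\CP^n$ is due to McGibbon~\cite{McGibbon}. We no longer need
Theorem~\ref{thm:genus} for the classification, but it too has a direct proof:
the equivalence can be built one cell at a time, with no homotopy pullbacks or
fracture theorems.

\medbreak

Section~\ref{sec:kawasaki} recalls Kawasaki's computation, with a proof.
Theorems \ref{thm:homeo}, \ref{thm:homotopy} and~\ref{thm:genus} are the subject
of Sections \ref{sec:homeo}, \ref{sec:homotopy} and~\ref{sec:genus}
respectively. These three sections are independent of one another.

\section{Kawasaki's theorem}\label{sec:kawasaki}

Coefficients are integral unless they are displayed. As a projective variety,
$\PP(\chi)$ is a compact polyhedron. It is simply connected, being the orbit
space of a compact connected Lie group acting on a simply connected sphere
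\cite[Cor.~II.6.3]{Bredon}. Write $H^*(\CP^n)=\Z[\eta]/(\eta^{n+1})$, where
$\eta$ is the hyperplane class, and define
\[
  \phi_\chi\colon\CP^n\to\PP(\chi),\qquad
  [z_0:\dots:z_n]\mapsto[z_0^{\chi_0}:\dots:z_n^{\chi_n}].
\]
For $0\le i\le n$, let $l_i=l_i(\chi)$ be the product of the last $i$ entries
of $\chi^*$.

\begin{theorem}[{\cite[Thm.~1]{Kawasaki}}]\label{thm:kawasaki}
  For any $\chi$, the map $\phi_\chi^*\colon H^*(\PP(\chi))\to H^*(\CP^n)$ is
  injective, and its image is spanned by the classes $l_i\eta^i$ for
  $0\le i\le n$.
\end{theorem}

We include a proof for completeness. It proceeds prime by prime, as
in~\cite{BFR}.

\begin{proof}
  Suppose first that $\chi$ is a divisor chain. Let $P_i\subset\PP(\chi)$ be
  the subspace where $z_j=0$ for all $j<n-i$. A point of $P_i\setminus P_{i-1}$
  has a unique representative with $z_{n-i}=1$, because $\chi_{n-i}$ divides
  all later weights. Hence $P_i\setminus P_{i-1}\cong\C^i$, and $\PP(\chi)$ has
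  one cell in each even dimension up to $2n$. The same applies to $\CP^n$.
  Between corresponding cells, $\phi_\chi$ is the map
  $(z_j)_{j>n-i}\mapsto(z_j^{\chi_j})_{j>n-i}$, of degree $l_i$. This proves
  the theorem for divisor chains and their permutations, and in particular for
  every $\pchi$.

  In general, fix a prime $p$ and factor $\phi_\chi=\psi\circ\phi_{\pchi}$,
  where $\psi\colon\PP(\pchi)\to\PP(\chi)$ raises the $j$-th coordinate to the
  power $k_j=\chi_j/\pchi_j$. Then $\psi$ is the orbit map of the group
  $\prod_j\Z/k_j$, acting coordinatewise by roots of unity. This group has
  order prime to~$p$. It acts trivially on cohomology, since the action extends
  to the connected group $(S^1)^{n+1}$. By the transfer \cite[Ch.~III]{Bredon},
  $\psi^*$ is an isomorphism with coefficients in $\Z_{(p)}$. As $l_i(\pchi)$
  is the $p$-part of $l_i(\chi)$, the assertion holds after tensoring with
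  $\Z_{(p)}$. Since $p$ was arbitrary, it holds over $\Z$.
\end{proof}

Thus the cohomology of $\PP(\chi)$ is free, and the homology is its dual. Let
$\xi_i$ be the generator of $H^{2i}(\PP(\chi))$ with
$\phi_\chi^*\xi_i=l_i\eta^i$. Then
\begin{equation}\label{eq:powers}
  \xi_1^{\,i}=c_i\,\xi_i,\qquad\text{where } c_i=l_1^{\,i}/l_i .
\end{equation}
The positive integers $l_i$ and $c_i$ depend only on $\chi^*$.

\section{Classification up to homeomorphism}\label{sec:homeo}

The isotropy group $G\subset S^1$ of a point $z\in S^{2n+1}$ is cyclic of order
\[
  q(z)=\gcd\{\chi_i:z_i\ne0\}.
\]
As in \cite{BFNR}, we detect $q(z)$ by local cohomology. There the following
lemma is extracted from Kawasaki's formulas for generalized lens spaces. We use
Poincar\'e duality instead, combined with Prill's idea~\cite{Prill} of
recovering $G$ as the fundamental group of the regular part of a link.

\begin{lemma}\label{lem:local}
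  If $\chi$ is normalized and $n\ge2$, then
  $H^{2n-1}\bigl(\PP(\chi),\PP(\chi)\setminus\{[z]\}\bigr)\cong G$.
\end{lemma}

\begin{proof}
  Let $V\cong\C^n$ be the Hermitian complement of $z$ in $\C^{n+1}$, and $S$
  its unit sphere. In the tangent space of $S^{2n+1}$ at $z$, the subspace $V$
  is a $G$-invariant complement to the direction of the orbit. By the slice
  theorem, $[z]$ has a neighbourhood homeomorphic to $V/G$, the open cone on
  $S/G$, with $[z]$ as its vertex.

  Let $1\ne g\in G$. A prime dividing the order of $g$ is coprime to two of the
  weights, so the fixed space of $g$ has complex codimension at least $2$ in
  $\C^{n+1}=\C z\oplus V$, and hence in $V$. The set $A\subset S$ of points with
  non-trivial $G$-isotropy is therefore a finite union of spheres of dimension
  at most $2n-5$. By general position, $S\setminus A$ is simply connected. So
  $M=(S\setminus A)/G$ is an orientable $(2n-1)$-manifold with fundamental
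  group $G$, and
  \begin{align*}
    H^{2n-1}\bigl(\PP(\chi),\PP(\chi)\setminus\{[z]\}\bigr)
    &\cong H^{2n-2}(S/G)\cong H^{2n-2}(S/G,A/G)\\
    &\cong H^{2n-2}_c(M)\cong H_1(M)\cong G .
  \end{align*}
  Here the first isomorphism comes from the cone neighbourhood, the second from
  $\dim A/G\le 2n-5$, and the fourth is Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homeo}]
  Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. For $(3)\Rightarrow(1)$ we conclude
  as in~\cite{BFNR}. The dimension determines $n$, and for $n=1$ the only
  normalized vector is $(1,1)$. If $n\ge2$, Lemma~\ref{lem:local} shows that
  homeomorphisms preserve the sets $\{[z]:d\mid q(z)\}$ for all $d\ge1$. Let
  $N_d$ be the number of weights divisible by $d$. The set in question is the
  coordinate subspace belonging to these weights, so it is empty if $N_d=0$ and
  has dimension $2N_d-2$ otherwise. Hence every $N_d$ is a topological
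  invariant. By descending induction on $d$, so is the number of weights equal
  to~$d$.
\end{proof}

\section{Classification up to homotopy equivalence}\label{sec:homotopy}

Let $n\ge2$, and consider weight vectors
\[
  \chi=(a,b,\chi_2,\dots,\chi_n)\quad\text{and}\quad
  \omega=(d,m,\chi_2,\dots,\chi_n),
\]
where $d=\gcd(a,b)$ and $m=\lcm(a,b)$. Choose positive integers $u$ and $v$ with
$ua-vb=d$, and set
\begin{equation}\label{eq:F}
  F(z_0,\dots,z_n)=
  \bigl(z_0^{u}\,\bar z_1^{\,v},\;z_0^{m/a}+z_1^{m/b},\;z_2,\dots,z_n\bigr).
\end{equation}
When $t\in S^1$ acts on $z$ with weights $\chi$, the first two entries of $F(z)$
are multiplied by $t^{ua-vb}=t^d$ and by $t^m$. Moreover, these entries vanish
simultaneously only if $z_0=z_1=0$. We therefore obtain a continuous map
\[
  f\colon\PP(\chi)\to\PP(\omega),\qquad f[z]=[F(z)]\quad
  \text{for } z\in S^{2n+1}.
\]

\begin{proposition}\label{prop:exchange}
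  The map $f$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
  For each prime $p$, the $p$-parts of $d$ and $m$ are those of $a$ and $b$,
  put in increasing order. Hence $\omega^*=\chi^*$, and the two spaces have the
  same constants $l_i$ and~$c_i$. Denote their cohomology generators by $\xi_i$
  for $\chi$ and by $\xi'_i$ for $\omega$.

  On the hyperplane $z_1=0$ we have $F(z)=(0,z_0^{m/a},z_2,\dots,z_n)$. This is
  equivariant for all of $\Cstar$, so there the formula $f[z]=[F(z)]$ is valid
  for every non-zero $z$. Consequently
  \begin{align*}
    f\phi_\chi[x:0:y:0:\dots:0]
    &=[0:x^m:y^{\chi_2}:0:\dots:0]\\
    &=\phi_\omega[0:x:y:0:\dots:0]
  \end{align*}
  for all $[x:y]\in\CP^1$. Write $f^*\xi'_1=k\xi_1$, and evaluate $\xi_1'$ on
  this map $\CP^1\to\PP(\omega)$. Since $\eta$ takes the value $1$ on every line
  in $\CP^n$, the first expression gives $kl_1$ and the last gives $l_1$. Thus
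  $k=1$. By \eqref{eq:powers},
  \[
    c_i\,f^*\xi'_i=(f^*\xi'_1)^i=\xi_1^{\,i}=c_i\,\xi_i ,
  \]
  so $f^*\xi'_i=\xi_i$ for all $i$. Hence $f$ induces an isomorphism in
  cohomology, and dually in homology. Both spaces are simply connected
  polyhedra, and Whitehead's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
  Either condition forces $\chi$ and $\chi'$ to have the same length. If $n=1$,
  both equal $(1,1)$, so let $n\ge2$.

  By Proposition~\ref{prop:exchange} and a permutation of coordinates, we may
  replace any two weights by their gcd and lcm, changing neither the homotopy
  type nor $\chi^*$. Do this successively in positions
  $(0,1),(0,2),\dots,(0,n)$. The initial weight then divides all the others.
  Repeating the procedure on the remaining weights, we arrive at a divisor
  chain, which must be $\chi^*$. Thus $\PP(\chi)\simeq\PP(\chi^*)$, and the
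  condition $\chi^*=(\chi')^*$ is sufficient.

  Conversely, $c_i$ is a homotopy invariant: by \eqref{eq:powers}, it is the
  index in $H^{2i}(\PP(\chi))$ of the subgroup generated by $i$-fold products of
  classes of degree $2$. We have
  \[
    c_i/c_{i-1}=\chi^*_n/\chi^*_{n-i+1}\qquad\text{for } 1\le i\le n,
  \]
  and $\chi^*_0=\chi^*_1=1$ because $\chi$ is normalized. The case $i=n$
  therefore determines $\chi^*_n$, and the other cases determine the rest of
  $\chi^*$.
\end{proof}

\section{The Mislin genus}\label{sec:genus}

Write $P=\PP(\chi)$. Of localization theory we need only the basic properties of
the map $e_p\colon X\to X_{(p)}$ for a simply connected CW~complex $X$: it is
natural up to homotopy, and its effect on homotopy groups and reduced homology
groups is to tensor them with $\Z_{(p)}$ \cite[Ch.~II]{HMR}. Base points can be
ignored, as all targets are simply connected. The use of power maps in the next
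lemma is taken from~\cite{BFNR}.

\begin{lemma}\label{lem:genus}\hfill
  \begin{enumerate}
  \item The group $\pi_{2k}(P)$ is finite for $2\le k\le n$.
  \item Multiplication by any unit on $\pi_2(P_{(p)})\cong\Z_{(p)}$ is induced
    by a self-equivalence of $P_{(p)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:kawasaki}, $\phi_\chi$ is an isomorphism on rational
  homology. Serre's theorems then show that $\pi_{2k}(P)$ is finitely generated,
  of the same rank as $\pi_{2k}(\CP^n)$. The latter group is zero for
  $2\le k\le n$, which gives (1).

  Raising all coordinates to a power $a\ge1$ defines self-maps of $P$ and
  $\CP^n$ that commute with $\phi_\chi$. The one on $P$ therefore multiplies
  $H^{2i}(P)$ and $H_{2i}(P)$ by $a^i$. Conjugating all coordinates does the
  same for $a=-1$. If $p\nmid a$, these maps localize to self-equivalences that
  multiply $\pi_2=H_2$ by $a$. Such integers $a$ generate the group of units of
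  $\Z_{(p)}$, and (2) follows.
\end{proof}

The argument below is an elementary instance of the passage from local to global
maps, \emph{cf.}~\cite[\S II.5]{HMR}; we carry it out in full.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
  Let $Y$ be in the genus of $P$. Its homology groups are finitely generated and
  have the same localizations as those of $P$, so $H_*(Y)\cong H_*(P)$. A simply
  connected complex with finitely generated free homology is homotopy equivalent
  to one with a single cell for each basis element \cite[Prop.~4C.1]{Hatcher}.
  We may thus assume that $Y=S^2\cup e^4\cup\dots\cup e^{2n}$, and we write
  $Y_k$ for the $2k$-skeleton. For each prime $p$ there is a map
  $h_p\colon Y\to P_{(p)}$ inducing an isomorphism on $\Z_{(p)}$-homology.

  Let $g_1\colon Y_1=S^2\to P$ generate $\pi_2(P)$. Both $e_pg_1$ and
  $h_p|_{Y_1}$ generate the $\Z_{(p)}$-module $\pi_2(P_{(p)})$. After composing
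  each $h_p$ with a self-equivalence from Lemma~\ref{lem:genus}\,(2), we may
  assume that they are homotopic. We now construct by induction maps
  $g_k\colon Y_k\to P$ such that
  \begin{equation}\label{eq:compatible}
    e_p\,g_k\simeq h_p|_{Y_k}\qquad\text{for all primes } p .
  \end{equation}

  Suppose that $2\le k\le n$ and that $g_{k-1}$ is given. Let $\gamma$ be the
  attaching map of the $2k$-cell. The class of $g_{k-1}\gamma$ in
  $\pi_{2k-1}(P)$ vanishes in every localization, because $h_p|_{Y_{k-1}}$
  extends over the cell. It is therefore zero, and $g_{k-1}$ extends to a map
  $g\colon Y_k\to P$. By homotopy extension, we can deform each $h_p$ to agree
  with $e_pg$ on $Y_{k-1}$. On the $2k$-cell, $h_p$ then differs from $e_pg$ by
  a difference class $\delta_p\in\pi_{2k}(P)\otimes\Z_{(p)}$.

  A finite abelian group is the product of its localizations. By
  Lemma~\ref{lem:genus}\,(1), there is thus a single $\delta\in\pi_{2k}(P)$ that
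  localizes to $\delta_p$ for every $p$. Let $g_k$ be obtained from $g$ by
  adding $\delta$ on the $2k$-cell. All difference classes between $h_p$ and
  $e_pg_k$ are then zero, so \eqref{eq:compatible} holds.

  For $k=n$, condition \eqref{eq:compatible} shows that $g_n\colon Y\to P$ is an
  isomorphism on $\Z_{(p)}$-homology for all $p$, and hence on integral
  homology. By Whitehead's theorem, it is a homotopy equivalence.
\end{proof}

\end{document}
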